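\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\numberwithin{equation}{section}
\begin{document}

\title{A short proof of Yoshioka's theorem on Albanese fibers of moduli
of stable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

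Let $X$ be a complex abelian surface with dual $\widehat X$, and let $H$ be
an ample class. The $H$-stable sheaves with a given Mukai vector $v$ form a
smooth scheme $M_H(v)$, on which Mukai \cite{Mu2} found a symplectic form.
The determinants of a sheaf and of its Fourier--Mukai transform define a
morphism $\fa:M_H(v)\to X\times\widehat X$. We write $K_H(v)$ for any one of
its fibers.

On a K3 surface it is the moduli space itself that is irreducible
symplectic, and its period was computed by Mukai \cite{Mu3} and O'Grady
\cite{O}. Yoshioka obtained the following counterpart for abelian surfaces.
The terms in it are defined in section 1.

\begin{thm}[Yoshioka \cite{Y2}]\label{thm:main}
Let $v=r+\xi+a\omega$ with $r>0$, $\xi\in\NS(X)$ and $a\in\Z$. Suppose that
$r+\xi$ is primitive, that $\langle v^2\rangle=2n\ge 6$, and that $H$ is
general for $v$. Then $K_H(v)$ is an irreducible symplectic manifold of
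dimension $2n-2$, and
\[
 \theta_v:v^\perp\to H^2(K_H(v),\Z)
\]
is an isomorphism of Hodge structures which carries the Mukai pairing to
Beauville's form.
\end{thm}

The proof in \cite{Y2} rests on an earlier birational description of
$M_H(v)$ over a product of elliptic curves. The shortest proof we know of is
the later one in \cite{Y4}, which grew out of \cite{Y3} and of Dekker's thesis
\cite{D}. It has three steps: deform to a surface of Picard number one, pass
to rank one by a Fourier--Mukai transform, and compute on the generalized
Kummer variety. We keep this plan, and take the main labor out of each step.

\begin{enumerate}
\item
The usual deformation argument (\cite{O}, \cite[sect.~3.4]{Y1}; see also
\cite[sect.~2]{PR}) first makes $\xi$ primitive on a surface of larger Picard
number, and then compares moduli spaces on an elliptic surface. We use a
single auxiliary surface, on which one twist makes $\xi$ primitive and the
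Euler characteristic equal to $1$. An elementary inequality shows that no
wall is crossed.
\item
When the Euler characteristic is $1$ the transform has rank one, so we do not
need to prove that it preserves stability. What remains is the easy part of
\cite[Prop.~3.2]{Y4}, and it also yields the non-emptiness of $M_H(v)$.
\item
In \cite{Y2} and \cite{Y4}, Beauville's form on the generalized Kummer
variety is found by evaluating top intersection numbers. We observe that the
transform of step (2), taken with $r=1$, presents one manifold as a
generalized Kummer variety in two ways. Only one form is compatible with both.
\end{enumerate}

The wall estimate in (1) and the argument in (3) are the points that we have
not found in the literature. No birational map, codimension estimate,
elliptic fibration or Bridgeland stability condition occurs. No result of
\cite{Y1,Y2,Y3,Y4} is assumed; where an argument comes from these papers, we
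say so and give it in full.

Section 1 lists the general facts that we quote, and checks that the theorem
is unaffected by twists and deformations. Section 2 carries out the three
steps, in reverse order.

\section{Preliminaries}

{\it Notation.}
We write $p$ for the projection of a product $S\times X$ to $S$, and
$[\;\cdot\;]_1$ for the component of a cohomology class in $H^2$. A line
bundle and its first Chern class are denoted by the same letter. $U$ is the
hyperbolic plane.

\subsection{Mukai lattice}

Write elements of $H^{ev}(X,\Z)$ as $x=x_0+x_1+x_2\omega$, where
$x_0,x_2\in\Z$, $x_1\in H^2(X,\Z)$ and $\omega$ is the class of a point. Put
$x^\vee=x_0-x_1+x_2\omega$ and
\[
 \langle x,y\rangle=-\int_X x^\vee y=(x_1,y_1)-x_0y_2-x_2y_0 .
\]
This lattice has a weight two Hodge structure with $(2,0)$-part $H^{2,0}(X)$.
The Mukai vector of a sheaf $E$ is $v(E)=\ch(E)$, and its last coordinate is
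$\chi(E)$. Bogomolov's inequality says that $\langle v(E)^2\rangle\ge0$ if
$E$ is $\mu$-semi-stable.

Let $\mathcal P$ be the Poincar\'e bundle on $\widehat X\times X$, and put
\[
 \mathcal S(E)=\mathbf Rp_*(\mathcal P\otimes E),\qquad
 \Psi(E)=\mathbf R\mathcal Hom(\mathcal S(E),\mathcal O_{\widehat X}).
\]
Let $\widehat\Psi$ be the same functor with $X$ and $\widehat X$
interchanged. Mukai's inversion formula \cite[Thm.~2.2]{Mu1} and Grothendieck
duality give $\widehat\Psi(\Psi(E))\cong E$. On cohomology, $\Psi$ induces an
isometry $\psi:H^{ev}(X,\Z)\to H^{ev}(\widehat X,\Z)$ which interchanges the
coordinates $x_0$ and $x_2$ \cite[Prop.~1.17]{Mu4}.

\subsection{Beauville's bilinear form}

A compact K\"ahler manifold $K$ is irreducible symplectic if it is simply
connected and $H^0(K,\Omega^2_K)$ is spanned by a symplectic form.
Beauville's form \cite[Thm.~5]{B} is a primitive integral symmetric bilinear
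form $B_K$ on $H^2(K,\Z)$, of signature $(3,b_2(K)-3)$. Put
$q_K(\eta)=B_K(\eta,\eta)$. If $\dim K=2m$, then by Fujiki \cite{F} there is
a constant $\lambda>0$ with
\begin{equation}\label{eq:fujiki}
 \int_K\eta^{2m}=\lambda\,q_K(\eta)^m,\qquad \eta\in H^2(K,\C).
\end{equation}
If one member of a smooth family of compact K\"ahler manifolds over a
connected base is irreducible symplectic, then all members are, and $B_K$ is
locally constant \cite[sect.~8]{B}.

For $n\ge3$, the generalized Kummer variety $K_{n-1}$ is a fiber of the sum
map $\Hilb^n_X\to X$. It is irreducible symplectic of dimension $2n-2$, and
$b_2(K_{n-1})=7$ \cite[Thm.~4, Prop.~8]{B}. We quote nothing else about it.

\subsection{Moduli of stable sheaves}

From now on $v=r+\xi+a\omega$, where $r>0$, $\xi\in\NS(X)$ and $r+\xi$ is
primitive, and $\langle v^2\rangle=2n$. We call $H$ \emph{general} for $v$ if
all $\mu_H$-semi-stable sheaves with Mukai vector $v$ are $\mu_H$-stable. As
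$r+\xi$ is primitive, this includes the polarizations called general in
\cite{Y2} (see condition $(\natural)$ in \cite[sect.~1.2]{Y4}). We use four
standard facts.

\begin{enumerate}
\item[(A)]
For general $H$, the scheme $M_H(v)$ is smooth and projective of pure
dimension $2n+2$, and its canonical bundle is trivial \cite{Mu2}. At this
stage it might be empty or disconnected. There is a quasi-universal family
$\mathcal E$ on $M_H(v)\times X$, of some similitude $\rho$
\cite[Thm.~A.5]{Mu3}. If $a=1$ one can take $\rho=1$ \cite[sect.~4.6]{HL}.
\item[(B)]
Let $\mathcal X\to T$ be a family of abelian surfaces over a smooth variety,
with a relatively ample line bundle $\mathcal N$. The
$\mathcal N_t$-semi-stable sheaves on the fibers with Mukai vector
$r+d\mathcal N_t+a\omega$ have a moduli scheme which is projective over $T$
\cite[Thm.~4.3.7]{HL}. Its stable locus is open, is smooth over $T$
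\cite[Thm.~1.17]{Mu2}, and carries a quasi-universal family, constructed as
in (A).
\item[(C)]
A \emph{wall} is a hyperplane $W^\perp$ with $W\in\NS(X)$ and
$-r^2n/2\le(W^2)<0$. The walls are locally finite in the ample cone and cut it
into open chambers. A class $H$ in a chamber is general, and $M_H(v)$ depends
only on the chamber \cite[sect.~4.C]{HL}. If a general $H$ lies on a wall,
then $M_H(v)$ equals the moduli space of an adjacent chamber, because
$\mu$-stability is open and $\mu$-semi-stability is closed in the polarization
(cf.\ \cite[sect.~2.1]{PR}).
\item[(D)]
Every primitive sublattice of $U^{\oplus3}$ of signature $(1,0)$ or $(1,1)$ is
the N\'eron--Severi lattice of an abelian surface \cite[Cor.~1.9]{Mo}. The
ample cone of an abelian surface is one of the two components of the positive
cone. Abelian surfaces with a polarization of type $(1,k)$ have an irreducible
moduli space \cite[Ch.~8]{BL}. So any two of them are fibers of a family
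$(\mathcal X,\mathcal N)\to T$ with $T$ smooth and irreducible (add a level
structure and a line bundle representing the polarization).
\end{enumerate}

Fix $E_0\in M_H(v)$. The morphism $\fa:M_H(v)\to X\times\widehat X$ is given
by
\[
 \fa(E)=\bigl(\det\mathcal S(E)\otimes\det\mathcal S(E_0)^{-1},\;
 \det E\otimes\det E_0^{-1}\bigr),
\]
where $X=\Pic^0(\widehat X)$. For $x$ in the orthogonal complement
$v^\perp\subset H^{ev}(X,\Z)$, put
\[
 \theta_v(x)=-\frac1\rho\bigl[p_*(\ch(\mathcal E)\,x^\vee)\bigr]_1
 \in H^2(M_H(v),\Q).
\]
Thus $\theta_v(x)$ is the Mukai pairing of $x$ with the K\"unneth component of
$\ch(\mathcal E)/\rho$ in $H^2(M_H(v))\otimes H^{ev}(X)$. It is independent of
$\mathcal E$, and we use the same symbol for its restriction to a fiber of
$\fa$. Since $\ch(\mathcal E)$ is algebraic, $\theta_v$ is a morphism of Hodge
structures. So Theorem \ref{thm:main} follows once its triples $(X,H,v)$ are
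shown to be good in the following sense.

\begin{defn}
The triple $(X,H,v)$ is \emph{good} if $M_H(v)$ is non-empty, connected and
projective, every non-empty fiber $K$ of $\fa$ is irreducible symplectic of
dimension $2n-2$, and $\theta_v$ maps $v^\perp$ isometrically onto
$H^2(K,\Z)$. In this case $\fa$ is surjective, for reasons of dimension.
\end{defn}

\begin{lem}\label{lem:twist}
Let $H$ be general and $L$ a line bundle. The isomorphism
$\otimes L:M_H(v)\to M_H(v\ch(L))$ maps fibers of $\fa$ onto fibers of $\fa$,
and $\theta_{v\ch(L)}(x\ch(L))=\theta_v(x)$. Hence it preserves goodness.
\end{lem}

\begin{proof}
On a smooth surface, a class in the Grothendieck group with rank $0$ and
trivial determinant is a combination of classes of points. So if
$E,E'\in M_H(v)$ have the same determinant, then
$[E]-[E']=\sum m_i[\C_{z_i}]$. Since $\mathcal S(\C_z)$ is the line bundle
corresponding to $z$, we get
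\begin{equation}\label{eq:points}
 \fa(E)-\fa(E')=\Bigl(\sum m_iz_i,\,0\Bigr).
\end{equation}
Tensoring with $L$ fixes each $[\C_{z_i}]$, which gives the first claim. The
second follows from $\ch(L)\ch(L)^\vee=1$, which also shows that
$x\mapsto x\ch(L)$ is an isometry.
\end{proof}

The next lemma is the deformation principle of \cite{GH}, \cite{O} and
\cite{Y2}, in the easy case where the polarization is kept fixed.

\begin{lem}\label{lem:deform}
For $i=1,2$, let $N_i$ be a primitive ample class on an abelian surface $X_i$
which is general for $v_i=r+dN_i+a\omega$. Suppose that $(N_1^2)=(N_2^2)$. If
$(X_1,N_1,v_1)$ is good, then so is $(X_2,N_2,v_2)$.
\end{lem}

\begin{proof}
Put both surfaces in a family over $T$ as in (D). The points of $T$ over which
there is a strictly semi-stable sheaf form a Zariski closed set, and this set
misses our two points. Remove it. Then $T$ is still connected, and by (B) the
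moduli spaces $M_t$ form a smooth projective family $\mathcal M\to T$. In
particular they are all non-empty and connected. It suffices to show that if a
small ball $\Delta\subset T$ contains one good point, then all its points are
good.

Choose a section $E_0$ over $\Delta$. The maps $\fa_t$ then form a proper
holomorphic map
$\fa_\Delta:\mathcal M_\Delta\to
\mathcal X_\Delta\times_\Delta\widehat{\mathcal X}_\Delta$.
At the good point $\fa_t$ is surjective, so $\fa_t^*$ is injective on
$H^1(\;\cdot\;,\C)$. This condition is topological, and so holds for all
$t\in\Delta$. Thus a non-zero holomorphic $1$-form on
$X_t\times\widehat X_t$ pulls back to a non-zero form $\eta$ on $M_t$. The
canonical bundle of $M_t$ is trivial, so by Serre duality and Hodge symmetry
the wedge product
\[
 H^0(M_t,\Omega^1)\times H^0(M_t,\Omega^{2n+1})\to H^0(M_t,\Omega^{2n+2})
\]
is a perfect pairing. A non-zero top form has no zeros, hence neither has
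$\eta$. Therefore each $\fa_t$ is a submersion, and so is $\fa_\Delta$.

The fibers of $\fa_\Delta$ now form a smooth family of projective manifolds
over a connected base. One of them is irreducible symplectic, so all are.
Beauville's form is locally constant in this family, and so is $\theta_v$,
because of the quasi-universal family in (B).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Generalized Kummer variety}

We begin with rank one, and leave two constants undetermined. The tori in the
proof are a variant of the map $(x,y)\mapsto(x,y,0,\dots,0,-x-y)$ used in
\cite[sect.~2.1]{Y2}.

\begin{lem}\label{lem:kummer}
Let $r=1$ and $n\ge3$. Then $M_H(v)\cong\widehat X\times\Hilb^n_X$, every
fiber $K$ of $\fa$ is isomorphic to $K_{n-1}$, and
$\theta_v:v^\perp\to H^2(K,\Z)$ is bijective. There are $c,c'\in\Q$ such that
\begin{equation}\label{eq:shape}
 q_K(\theta_v(x))=c\langle x^2\rangle+c'x_0^2,\qquad x\in v^\perp .
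\end{equation}
\end{lem}

\begin{proof}
A twist does not change $x_0$, so by Lemma \ref{lem:twist} we may take
$v=1-n\omega$. Then
\begin{equation}\label{eq:perp}
 v^\perp=H^2(X,\Z)\oplus\Z(1+n\omega)\cong U^{\oplus3}\oplus\langle-2n\rangle.
\end{equation}
The points of $M_H(v)$ are the sheaves $P\otimes I_Z$ with $P\in\widehat X$
and $Z\in\Hilb^n_X$. By \eqref{eq:points}, a fiber $K$ is obtained by fixing
$P$ and the sum $z$ of $Z$. So $K\cong K_{n-1}$.

Let $\mathcal Z\subset K\times X$ be the universal subscheme. Define integral
classes $\delta=c_1(p_*\mathcal O_{\mathcal Z})$ and
$\mu(y)=p_*([\mathcal Z]\,y)$ for $y\in H^2(X,\Z)$. The class $\mu(y)$ is
pulled back from the class on the symmetric product $X^{(n)}$ whose lift to
$X^n$ is $\sum_i\mathrm{pr}_i^*y$. From
$\ch(I_{\mathcal Z})=1-\ch(\mathcal O_{\mathcal Z})$ and
Grothendieck--Riemann--Roch we get
\[
 \theta_v(y)=-\mu(y),\qquad \theta_v(1+n\omega)=\delta .
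\]

\emph{Bijectivity.}
We pair these classes with seven $2$-cycles in $K$. Let
$\gamma_1,\dots,\gamma_4$ be a basis of the period lattice $H_1(X,\Z)$. For
$i<j$, choose points $z_1,\dots,z_n$ with sum $z$ which are distinct modulo
the real $2$-torus spanned by $\gamma_i$ and $\gamma_j$. Then
\[
 (s,t)\longmapsto
 \{z_1+s\gamma_i,\ z_2+t\gamma_j,\ z_3-s\gamma_i-t\gamma_j,\ z_4,\dots,z_n\}
\]
maps $(\mathbb R/\Z)^2$ to $K$. The $n$ points remain distinct and labelled,
so $p_*\mathcal O_{\mathcal Z}$ is trivial on this cycle and $\delta$ has
degree $0$. Only the third point sweeps out a surface, so $\mu(y)$ has degree
$y(\gamma_i\wedge\gamma_j)$.

The seventh cycle is the line $\mathbb P^1\subset K$ obtained by varying a
subscheme of length $2$ supported at a fixed point, the other $n-2$ points
being fixed elsewhere. Here $\mu(y)$ has degree $0$, and $\delta$ has degree
$1$ because $p_*\mathcal O_{\mathcal Z}$ restricts to
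$\mathcal O^{\oplus(n-1)}\oplus\mathcal O(1)$.

Thus the composite $v^\perp\to H^2(K,\Z)\to\Z^7$ is bijective. As $H^2(K,\Z)$
is free of rank $7$, $\theta_v$ is bijective.

\emph{The form.}
Let $y\in H^2(X,\C)$ with $(y^2)=0$. Then $(\sum_i\mathrm{pr}_i^*y)^{n+1}=0$,
and $2n-2\ge n+1$, so $\mu(y)^{2n-2}=0$. By \eqref{eq:fujiki},
$q_K(\mu(y))=0$. Hence $q_K(\mu(y))=c\,(y^2)$ for all $y$, with a constant
$c$. We have $c\ne0$, since a non-degenerate form of rank $7$ cannot vanish on
a hyperplane.

The class $-2\delta$ is represented by the discriminant divisor of
$\mathcal Z\to K$. This divisor consists of non-reduced subschemes, so its
image in $X^{(n)}$ has dimension at most $2n-4$. Hence
$\int_K\mu(y)^{2n-3}\delta=0$. Differentiating \eqref{eq:fujiki} turns this
into $q_K(\mu(y))^{n-2}B_K(\mu(y),\delta)=0$ for all $y$, so
$B_K(\mu(y),\delta)=0$. For $x=y+x_0(1+n\omega)$ we now have
\[
 q_K(\theta_v(x))=c\,(y^2)+q_K(\delta)\,x_0^2,\qquad
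 \langle x^2\rangle=(y^2)-2nx_0^2,
\]
and \eqref{eq:shape} follows.
\end{proof}

\subsection{The case of Euler characteristic one}

Let $Y$ be an abelian surface with $\NS(Y)=\Z A$, where $A$ is ample and
$(A^2)=2k$. Put $v_r=r+A+\omega$, so that $\langle v_r^2\rangle=2(k-r)$. There
are no walls on $Y$. The lemma and the proposition below are special cases of
\cite[Lem.~2.1]{Y1} and \cite[Prop.~3.2]{Y4}. The use of extensions to bound
the number of jumping points is Yoshioka's idea.

\begin{lem}\label{lem:ext}
Let $E\in M_A(v_r)$ and $P\in\widehat Y$. If $0\to P\to G\to E\to0$ does not
split, then $G\in M_A(v_{r+1})$.
\end{lem}

\begin{proof}
Otherwise $G$ has a $\mu$-stable torsion free quotient $Q$ of smaller rank,
whose slope is at most that of $G$. Since $c_1(G)$ generates $\NS(Y)$, the
degree of $Q$ is at most $0$. Then $\Hom(E,Q)=0$, so $P\to Q$ is not zero. By
stability, $Q$ has rank $1$ and degree $0$. It follows that
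$P\to Q\subset Q^{\vee\vee}$ is an isomorphism. So $G\to Q\cong P$ splits the
sequence, a contradiction.
\end{proof}

\begin{prop}\label{prop:fm}
Let $1\le r<k$, $v=v_r$ and $w=\psi(v)$. Then $w$ has rank one, and $\Psi$
induces an isomorphism of $M_A(v)$ onto the moduli space $M(w)$ of torsion
free sheaves on $\widehat Y$. It maps fibers of $\fa$ onto fibers of $\fa$,
and $\theta_w(\psi(x))=-\theta_v(x)$ for $x\in v^\perp$.
\end{prop}

\begin{proof}
Let $E\in M_A(v)$. By stability and Serre duality, $H^2(E\otimes P)=0$ for all
$P\in\widehat Y$. Suppose that $\Ext^1(E,P_i)\ne0$ for distinct
$P_1,\dots,P_j\in\widehat Y$, and let $G$ be a non-split extension of $E$ by
$P_1$. For $i>1$ we have $\Hom(P_1,P_i)=0$, so $\Ext^1(G,P_i)\ne0$. Applying
Lemma \ref{lem:ext} $j$ times, we reach a stable sheaf with Mukai vector
$v_{r+j}$. Bogomolov's inequality gives $j\le k-r$. Hence $H^1(E\otimes P)=0$
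for all but finitely many $P$.

Since $H^2$ vanishes, $\mathcal S(E)$ is locally a complex $V^0\to V^1$ of
vector bundles. This map is surjective off a finite set, with kernel of rank
$\chi(E)=1$. So the dual map is injective, and $\Psi(E)$ is its cokernel. This
sheaf is invertible off a finite set. It has projective dimension at most $1$,
so it has no subsheaf of dimension $0$. Thus $\Psi(E)$ is torsion free, that
is, $\Psi(E)\in M(w)$.

Next, $M_A(v_r)$ is not empty. For $r=1$ it contains $I_Z\otimes A$, where $Z$
has length $k-1$. If $E\in M_A(v_r)$ and $r<k$, then $\Psi(E)$ is not a line
bundle, because $\langle w^2\rangle>0$. So
$H^1(E\otimes P)=\Ext^1(E,P^{-1})^\vee$ is non-zero for some $P$, and Lemma
\ref{lem:ext} gives a point of $M_A(v_{r+1})$.

The two-term complex exists equally for a universal family $\mathcal E$,
locally on $M_A(v)\times\widehat Y$. Its dual map is injective on each
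$\{E\}\times\widehat Y$, so $\Psi(\mathcal E)$ is a flat family. It defines a
morphism $M_A(v)\to M(w)$, which is injective because
$\widehat\Psi(\Psi(E))\cong E$. Both spaces are projective manifolds of the
same dimension, the first is non-empty and the second is connected. Hence the
morphism is an isomorphism.

The fiber of $\fa$ through $E$ is defined by fixing $\det E$ and
$\det\Psi(E)$. Passing from $E$ to $\Psi(E)$ only interchanges these two line
bundles, so fibers correspond to fibers. Finally, by
Grothendieck--Riemann--Roch, the component of $\ch(\Psi(\mathcal E))$ in
$H^2(M_A(v))\otimes H^{ev}(\widehat Y)$ is the image of the corresponding
component of $\ch(\mathcal E)$ under $(-1)\otimes\psi$. The sign appears
because dualizing acts on $H^2(M_A(v))$ by $-1$. As $\psi$ is an isometry, the
formula for $\theta_w$ follows.
\end{proof}

For $r=1$ both sides have rank one, and this determines the constants in Lemma
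\ref{lem:kummer}.

\begin{cor}\label{cor:rank1}
If $k=n+1\ge4$, then $(Y,A,v_1)$ is good.
\end{cor}

\begin{proof}
Let $v=v_1$ and let $K$ be a fiber of $\fa$. By Lemma \ref{lem:kummer}, only
the form remains to be identified. Apply \eqref{eq:shape} on $Y$ and on
$\widehat Y$. Since $\psi(x)$ has rank $x_2$, Proposition \ref{prop:fm} gives
\[
 q_K(\theta_v(x))=c\langle x^2\rangle+c'x_0^2
 =\hat c\langle x^2\rangle+\hat c'x_2^2,\qquad x\in v^\perp .
\]
So $(c-\hat c)\langle x^2\rangle$ is a quadratic form of rank at most $2$. As
$\langle x^2\rangle$ has rank $7$, we get $c=\hat c$. The vector $x=2k+A$ lies
in $v^\perp$ and has $x_0\ne0$, $x_2=0$. Hence $c'=0$.

The bijection $\theta_v$ therefore multiplies the bilinear form by $c$. By
\eqref{eq:perp} the form on $v^\perp$ is primitive of signature $(3,4)$, and
the same is true of $B_K$. So $c=1$.
\end{proof}

\subsection{General cases}

It remains to reach the surface $Y$ from an arbitrary triple. The opening
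twist in the proof below is standard (\cite{O}, \cite[sect.~6.2]{HL}). After
it, we deform so that a line bundle $L$ with $\chi(E\otimes L)=1$ appears. For
K3 surfaces, Bottini \cite{Bo} likewise makes an isotropic vector having
pairing $-1$ with $v$ algebraic, and then works with Bridgeland stability and
wall-crossing. Here we avoid all walls by giving $L$ a very large degree.

\begin{prop}\label{prop:reduce}
Let $(X,H,v)$ be as in Theorem \ref{thm:main}. Let $Y$ be an abelian surface
with $\NS(Y)=\Z A$, where $A$ is ample and $(A^2)=2(n+r)$. If $(Y,A,v_r)$ is
good, then so is $(X,H,v)$.
\end{prop}

\begin{proof}
By (C) we may take $H$ in a chamber. For $j\gg0$ the class $\xi+rjH$ lies in
the same chamber. After a twist by $jH$ we may therefore assume that $\xi=dN$,
where $N$ is primitive and lies in that chamber, and then that $H=N$. Put
$(N^2)=2h$.

Since $r+\xi$ is primitive, $r$ and $d$ are coprime. So there are integers $m$
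and $l<0$, with $m$ as large as we please, such that
\begin{equation}\label{eq:ml}
 a+dm+rl=1 .
\end{equation}
Let $e_1,f_1$ and $e_2,f_2$ be standard bases of two summands of
$U^{\oplus3}$. The vectors $N'=e_1+hf_1$ and $L=mf_1+e_2+lf_2$ span a
primitive sublattice of signature $(1,1)$, with
\[
 (N'^2)=2h,\qquad (N',L)=m,\qquad (L^2)=2l .
\]
By (D) it is the N\'eron--Severi lattice of an abelian surface $X'$. Changing
the identification by a sign if necessary, we may assume that $N'$ is ample.
Put $v'=r+dN'+a\omega$ and $D=dN'+rL$. By \eqref{eq:ml},
\[
 v'\ch(L)=r+D+\omega .
\]
Taking squares gives $(D^2)=2(n+r)$. The class $D$ is primitive because $r$
and $d$ are coprime. The numbers $(N'^2)$ and $(D^2)$ do not depend on $m$,
whereas $s=(N',D)=2dh+rm$ grows with $m$. Choose $m$ so that
\begin{equation}\label{eq:large}
 s>(N'^2)+(D^2)+r^4n .
\end{equation}
In particular $s>0$, so $D$ is ample.

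\emph{We claim that no wall meets the closed segment from $N'$ to $D$.}
Suppose that the wall $W^\perp$ meets it. Since $rL=D-dN'$, we can write
$rW=iD-jN'$ with $i,j\in\Z$. As $(W^2)<0$ and $N'$, $D$ are ample, $ij>0$.
Replacing $W$ by $-W$ if necessary, we have $i,j\ge1$. Put
\[
 u=r(W,N')=is-j(N'^2),\qquad u'=-r(W,D)=js-i(D^2).
\]
Then $uu'\ge0$ because the wall meets the segment, and by \eqref{eq:large}
\[
 u+u'=i\bigl(s-(D^2)\bigr)+j\bigl(s-(N'^2)\bigr)>r^4n .
\]
So $u,u'\ge0$, and
\[
 -r^2(W^2)=iu'+ju\ge u+u'>r^4n .
\]
This contradicts $(W^2)\ge-r^2n/2$, and the claim is proved.

Thus $N'$ and $D$ lie in one chamber. Goodness now passes along the chain
\[
 (Y,A,v_r)\Rightarrow(X',D,r+D+\omega)\Rightarrow(X',D,v')
 \Rightarrow(X',N',v')\Rightarrow(X,N,v),
\]
by Lemma \ref{lem:deform}, Lemma \ref{lem:twist}, (C) and Lemma
\ref{lem:deform} respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
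By (D), a surface $Y$ as in Proposition \ref{prop:reduce} exists for all $r$
and $n$. Corollary \ref{cor:rank1} and Proposition \ref{prop:reduce} show that
every triple of rank one with $n\ge3$ is good. For arbitrary $r$, Proposition
\ref{prop:fm} then shows that $(Y,A,v_r)$ is good. By Proposition
\ref{prop:reduce} again, $(X,H,v)$ is good.
\end{proof}

\begin{rem}
The proof also shows that $M_H(v)$ is non-empty and connected, and that $\fa$
is a submersion with simply connected fibers. Hence $\fa$ is the Albanese map
of $M_H(v)$. In \cite{Y2} this is taken from earlier work.
\end{rem}

\end{document}
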